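# A short proof of the $L^p$-to-$L^q$ compactness theorem for commutators, $p>q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<q<p<\infty$ and $1/r=1/q-1/p$. Hytönen, Li, Tao and Yang proved that the commutator $[b,T]$ with a non-degenerate singular integral is compact from $L^p$ to $L^q$ if and only if it is bounded, if and only if $b\in L^r+\mathbb C$. We give a short, self-contained proof. Compactness reduces to the case where $b$ is the indicator of a cube, and then follows from dominated convergence, without truncating the kernel or using its smoothness. For the converse, we test the commutator on one Calderón–Zygmund decomposition of $b$.

## 1. The theorem and its earlier proofs

Let $1<q<p<\infty$ and $1/r=1/q-1/p$. Functions are complex-valued. We write $\langle f,g\rangle=\int fg$. For a cube $Q$, the average of $f$ over $Q$ is $\langle f\rangle_Q$, and $AQ$ is the concentric dilate of $Q$ by the factor $A$.

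Let $T$ be a linear operator, bounded on $L^p(\mathbb R^n)$ and on $L^q(\mathbb R^n)$, such that for bounded, compactly supported $f$,
$$Tf(x)=\int K(x,y)f(y)\,dy\qquad\text{for a.e. }x\notin\operatorname{supp}f.\tag{1}$$
We consider the two classes of non-degenerate operators treated in [HLTY].

**Class A: Calderón–Zygmund kernels.** We assume
$$|K(x,y)|\le C_K|x-y|^{-n},\tag{2}$$
and, for $|x-x'|<\frac12|x-y|$,
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C_K}{|x-y|^n}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big).\tag{3}$$
Here $\omega$ is increasing and $\omega(0+)=0$, which is weaker than the Dini condition of [HLTY]. Non-degeneracy means that for all $y$ and $\rho>0$ there is an $x$ with
$$|x-y|\ge\rho,\qquad |K(x,y)|\ge c_0^{-1}\rho^{-n}.\tag{4}$$

**Class B: rough homogeneous kernels.** Here $T=T_\Omega$ is the principal value convolution with $\Omega(z/|z|)|z|^{-n}$, where $\Omega\in L^v(S^{n-1})$ has mean zero and $1<v\le\infty$. Non-degeneracy means $\Omega\ne0$. The classical theorem of Calderón and Zygmund [CZ] states that
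$$\|T_\Omega\|_{s\to s}\le C_{n,s,v}\|\Omega\|_{L^v(S^{n-1})},\qquad 1<s<\infty.\tag{5}$$

For $b\in L^1_{\rm loc}$, the expression $[b,T]f=bTf-T(bf)$ makes sense when $f$ is bounded and compactly supported and $b$ is bounded on $\{f\neq0\}$. Such $f$ are dense in $L^p$. We call $[b,T]$ bounded or compact if it has an extension with that property. Adding a constant to $b$ does not change $[b,T]$.

**Theorem 1** ([HLTY], [H]). *Let $T$ be of class A or B, and let $b\in L^1_{\rm loc}(\mathbb R^n)$. The following are equivalent.*

1. *$[b,T]:L^p\to L^q$ is compact.*
2. *$[b,T]:L^p\to L^q$ is bounded.*
3. *$b-c\in L^r$ for some constant $c$.*

### Earlier proofs

The implication 1⇒2 is trivial. The implication 3⇒1 is the main contribution of [HLTY], and the following proofs are known.

- The original proof approximates $b$ by smooth functions and truncates the kernel smoothly. It then checks the Fréchet–Kolmogorov conditions, using the Dini condition and the maximal truncated singular integral.
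- Oikari [O] gave the simplest approach I know of. He deduces 3⇒1, by factorisation or interpolation, from Uchiyama's theorem [U] on the compactness of $[b,T]$ on $L^p$. The deduction is short, but its input is another compactness theorem for commutators.
- Hänninen and Oikari [HO] proved a two-weight version for log-Dini kernels, using a dyadic representation theorem.

The implication 2⇒3 is due to Hytönen [H] and is quoted in [HLTY]. Its proof combines approximate weak factorisation, a sparse decomposition and random signs. A weighted version is in [HLS].

### What is new

The theorem is known; the contribution is the proof.

The main new step is to use the symbols $b=1_Q$ in place of smooth symbols. For almost every $x$, the kernel of $[1_Q,T]$ vanishes for $y$ near $x$, so there is no singularity to remove. This proves 3⇒1 from scratch in half a page (Section 2). It also proves more, since (3) is not used.

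For 2⇒3 (Section 3) we keep Hytönen's separated cubes and random signs. Two explicit tests replace the weak factorisation, and a direct level-set inequality replaces the sparse decomposition.

Beyond basic measure theory and functional analysis, the proof of Theorem 1 uses only (5) and the Hardy–Littlewood maximal theorem. Section 4 is a supplement showing that the same arguments give the multilinear and iterated results of [HLTY].

## 2. Compactness: 3⇒1

**Proposition 2.** *Let $T$ be bounded on $L^p$ and $L^q$ and satisfy (1) and (2). If $b\in L^r$, then $[b,T]:L^p\to L^q$ is compact.*

*Proof.* By Hölder's inequality,
$$\|[b,T]\|_{p\to q}\le\big(\|T\|_{p\to p}+\|T\|_{q\to q}\big)\|b\|_r.\tag{6}$$
Compact operators form a closed subspace, and indicators of cubes span a dense subspace of $L^r$. So we may assume $b=1_Q$. Since $L^p$ is reflexive, it suffices to take $f_j\to0$ weakly in $L^p$, with $\|f_j\|_p\le1$, and to show that
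$$u_j:=[1_Q,T]f_j=1_Q\,T(1_{Q^c}f_j)-1_{Q^c}\,T(1_Qf_j)$$
tends to $0$ in $L^q$.

By (2), $K(x,\cdot)$ belongs to $L^{p'}$ outside any neighbourhood of $x$. Hence (1) extends by approximation to all $f\in L^p$, and for a.e. $x$,
$$u_j(x)=\langle \Phi_x,f_j\rangle,\qquad \Phi_x(y):=\big(1_Q(x)-1_Q(y)\big)K(x,y).$$
If $x\notin\partial Q$, then $\Phi_x$ vanishes near $x$, so $\Phi_x\in L^{p'}$. Therefore $u_j\to0$ almost everywhere.

Outside $2Q$, (2) gives $|u_j(x)|\le C_Q(1+|x|)^{-n}$. This function is in $L^q$, so $\int_{(2Q)^c}|u_j|^q\to0$ by dominated convergence.

On $2Q$ we use $\|u_j\|_p\le2\|T\|_{p\to p}$. For every $t>0$,
$$\int_{2Q}|u_j|^q\le\int_{2Q}\min(|u_j|,t)^q+t^{q-p}\|u_j\|_p^p.\tag{7}$$
The first term on the right tends to $0$ as $j\to\infty$, by dominated convergence. The second is uniformly small for large $t$, because $q<p$. ∎

This covers class A, and class B with bounded $\Omega$. For other $\Omega$, approximate as in [HLTY, O]: choose bounded $\Omega_i$ of mean zero with $\Omega_i\to\Omega$ in $L^v$. By (5) and (6), the compact operators $[b,T_{\Omega_i}]$ converge in norm to $[b,T_\Omega]$. This proves 3⇒1.

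The density argument based on (6) is also in [HLTY]. Combining pointwise convergence with uniform integrability, as in (7), is a classical device for non-singular integral operators; see [KZPS].

## 3. Necessity: 2⇒3

Suppose $N:=\|[b,T]\|_{p\to q}<\infty$. Implicit constants depend only on $n,p,q$ and $K$. Put
$$\operatorname{osc}(Q)=\big\langle|b-\langle b\rangle_Q|\big\rangle_Q .$$

For bounded $f,g$ with disjoint compact supports,
$$\langle[b,T]f,g\rangle=\iint\big(b(x)-b(y)\big)K(x,y)f(y)g(x)\,dy\,dx.\tag{8}$$
The integral converges absolutely, because on these supports the integral of $|K|$ in either variable is bounded uniformly in the other. The identity follows from (1) for $f1_{\{|b|\le j\}}$, and then for $f$ by letting $j\to\infty$.

### 3.1. One cube

The first lemma says that $K$ is nearly constant on a suitable pair of cubes. It is essentially [H, Proposition 2.2.1], and we include the proof.

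**Lemma 3.** *For every $\varepsilon>0$ there is $A\ge1$ with the following property. For each cube $Q$ there are a translate $P\subset AQ$ at positive distance from $Q$, and $\kappa\in\mathbb C$ with $|\kappa|\ge(A|Q|)^{-1}$, such that*
$$\big\langle|K(x,\cdot)/\kappa-1|\big\rangle_Q\le\varepsilon\quad(x\in P),\qquad \big\langle|K(\cdot,y)/\kappa-1|\big\rangle_P\le\varepsilon\quad(y\in Q).$$

*Proof.* Let $Q$ have centre $y_0$ and side $\ell$, and let $R$ be large.

In class A, take $x_0$ from (4) with $y=y_0$ and $\rho=R\ell$. By (2), $R\ell\le|x_0-y_0|\lesssim R\ell$. Put $P=Q+x_0-y_0$ and $\kappa=K(x_0,y_0)$. Applying (3) in each variable gives $|K/\kappa-1|\lesssim\omega(\sqrt n/R)$ on $P\times Q$.

In class B, fix a Lebesgue point $z_0\neq0$ of $h(z)=\Omega(z/|z|)|z|^{-n}$ with $h(z_0)\ne0$. Put $P=Q+R\ell z_0$ and $\kappa=(R\ell)^{-n}h(z_0)$. The substitution $z=(x-y)/(R\ell)$ bounds both averages by
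$$R^n\int_{z_0+[-1/R,1/R]^n}|h(z)/h(z_0)-1|\,dz.$$

In both cases the bound is independent of $Q$ and tends to $0$ as $R\to\infty$. Fix $R$ large enough, and then $A$. ∎

Fix $A$ corresponding to $\varepsilon=1/6$. The next lemma follows the idea of replacing $K$ by a constant and absorbing the error. This idea is used in [H] and, without factorisation, in [LL].

**Lemma 4.** *For each cube $Q$ there are functions with $|f_Q|\le1_Q$ and $|g_Q|\le1_{AQ}$ such that*
$$|Q|\operatorname{osc}(Q)\le6A\,\langle[b,T]f_Q,g_Q\rangle.$$

*Proof.* We may assume $\langle b\rangle_Q=0$. Put $\alpha=\langle|b|\rangle_Q$ and $\beta=\langle|b|\rangle_P$. If $|f|\le1_Q$ and $|g|\le1_P$, then (8) and Lemma 3 give
$$\frac{\langle[b,T]f,g\rangle}{\kappa|Q|^2}=\langle bg\rangle_P\langle f\rangle_Q-\langle g\rangle_P\langle bf\rangle_Q+e,\qquad|e|\le\frac{\alpha+\beta}6.$$
Choose $\sigma$ with $|\sigma|=1$ and $\sigma b=|b|$. For $(f,g)=(1_Q,\sigma1_P)$, the main term equals $\beta$. For $(f,g)=(\sigma1_Q,1_P)$, its modulus is at least $\alpha-\beta$.

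Since $\max(\beta,\alpha-\beta)\ge(\alpha+\beta)/3$, one of these two pairs satisfies
$$|\langle[b,T]f,g\rangle|\ge|\kappa||Q|^2\alpha/6\ge|Q|\alpha/(6A).$$
Multiply $g$ by a unimodular constant to make the pairing non-negative. ∎

### 3.2. Many cubes

**Lemma 5.** *For any countable family of cubes $Q_i$ and numbers $t_i\ge0$,*
$$\sum_it_i^{r-1}|Q_i|\operatorname{osc}(Q_i)\lesssim N\,\Big\|\sum_it_i^{r/p}1_{Q_i}\Big\|_p\,\Big\|\sum_it_i^{r/q'}1_{Q_i}\Big\|_{q'}.$$

*Proof.* We may assume that the family is finite. Following [H], take independent random signs $\epsilon_i$ and put
$$f=\sum_i\epsilon_it_i^{r/p}f_{Q_i},\qquad g=\sum_i\epsilon_it_i^{r/q'}g_{Q_i}.$$
Since $r/p+r/q'=r-1$, Lemma 4 bounds the left side by
$$6A\,\mathbb E\langle[b,T]f,g\rangle\le6AN\,\Big\|\sum_it_i^{r/p}1_{Q_i}\Big\|_p\,\Big\|\sum_it_i^{r/q'}1_{AQ_i}\Big\|_{q'}.$$
To replace $AQ_i$ by $Q_i$, pair the last sum with $0\le\varphi\in L^q$ and use $\int_{AQ_i}\varphi\le A^n\int_{Q_i}M\varphi$. Here $M$ is the Hardy–Littlewood maximal operator over cubes, which is bounded on $L^q$. ∎

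### 3.3. Conclusion

We use the Calderón–Zygmund decomposition much as in the proof of the sharp function inequality [FS]. Fix a cube $Q_0$ and put $u=|b-\langle b\rangle_{Q_0}|$. We claim that
$$\|u\|_{L^r(Q_0)}\lesssim N.\tag{9}$$

We may assume $\lambda_0:=\langle u\rangle_{Q_0}>0$. For $j\ge0$, put $\lambda_j=2^{(n+1)j}\lambda_0$. Let $\mathcal Q_j$ consist of the maximal dyadic subcubes of $Q_0$ with $\langle u\rangle_Q\ge\lambda_j$, and let $E_j$ be their union. Then $\mathcal Q_0=\{Q_0\}$, and the sets $E_j$ decrease to a null set. By Lebesgue differentiation, $u\le\lambda_{j+1}$ a.e. on $Q_0\setminus E_{j+1}$. Hence
$$\int_{Q_0}u^r\lesssim\sup_J S_J,\qquad S_J:=\sum_{j=0}^J\lambda_j^r|E_j|<\infty.$$

Let $Q\in\mathcal Q_j$. By maximality, $\langle u\rangle_Q\le2^n\lambda_j=\lambda_{j+1}/2$, and so
$$u\le|b-\langle b\rangle_Q|+\lambda_{j+1}/2\quad\text{on }Q.$$
Integrate this over $Q\cap E_{j+1}$ and sum over $Q\in\mathcal Q_j$. Since $\int_{E_{j+1}}u\ge\lambda_{j+1}|E_{j+1}|$, we get
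$$\lambda_{j+1}|E_{j+1}|\le2\sum_{Q\in\mathcal Q_j}|Q|\operatorname{osc}(Q).\tag{10}$$
Also $\lambda_0|E_0|=|Q_0|\operatorname{osc}(Q_0)$. Together with Lemma 5, this gives
$$
\begin{aligned}
S_J&\lesssim\sum_{j\le J}\sum_{Q\in\mathcal Q_j}\lambda_j^{r-1}|Q|\operatorname{osc}(Q)\\
&\lesssim N\,\Big\|\sum_{j\le J}\lambda_j^{r/p}1_{E_j}\Big\|_p\,\Big\|\sum_{j\le J}\lambda_j^{r/q'}1_{E_j}\Big\|_{q'}
\lesssim N\,S_J^{1/p+1/q'}.
\end{aligned}
$$
The last step holds because, at each point, a geometric sum is comparable to its largest term. Since $1/p+1/q'=1-1/r$, we obtain $S_J\lesssim N^r$. This proves (9).

Finally, apply (9) to the cubes $[-i,i]^n$, and let $c_i$ be the average of $b$ on $[-i,i]^n$. The $c_i$ are bounded, since $\|b-c_i\|_{L^r([-1,1]^n)}\lesssim N$ for all $i$. A subsequence converges to some $c$, and Fatou's lemma gives $\|b-c\|_r\lesssim N$. This completes the proof of Theorem 1. ∎

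## 4. Supplement: multilinear and iterated commutators

Let $T$ be an $m$-linear Calderón–Zygmund operator as in [HLTY, Section 3]. We use the following standard properties.

- $T$ maps $L^{s_1}\times\dots\times L^{s_m}$ boundedly to $L^s$ whenever $1<s_i<\infty$ and $1/s=\sum1/s_i$.
- Off the support of $f_1$, $T(f_1,\dots,f_m)$ is given by a kernel with $|K(x,y_1,\dots,y_m)|\lesssim d^{-mn}$, where $d=\sum|x-y_i|$.
- Moving one variable by $h$, with $|h|\le d/(2m)$, changes $K$ by at most $Cd^{-mn}\omega(|h|/d)$.

Non-degeneracy means (4) with the lower bound $|K(x,y,\dots,y)|\ge c_0^{-1}\rho^{-mn}$. The $k$-th commutator in the first variable is
$$T_b^k(f_1,\dots,f_m)=\sum_{l=0}^k\binom kl(-1)^l\,b^{k-l}\,T(b^lf_1,f_2,\dots,f_m).$$

**Theorem 6.** *Let $1<p_i<\infty$, $1/p=\sum1/p_i$, $0<q<p$ and $1/r=1/q-1/p$. Consider $T_b^k$ as a map from $L^{p_1}\times\dots\times L^{p_m}$ to $L^q$.*

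*(a) If $1/r<1/p_1'$ and $b\in L^{kr}+\mathbb C$, then $T_b^k$ is compact.*

*(b) If $q>1$, $T$ is non-degenerate, $b\in L^k_{\rm loc}$ and $T_b^k$ is bounded, then $b\in L^{kr}+\mathbb C$.*

This is in [HLTY], with $b$ real-valued in (b). A different method for iterated commutators with complex symbols is given in [LL].

*Proof of (a).* By Hölder's inequality, $T_b^k$ depends continuously on $b\in L^{kr}$. So let $b$ be a finite linear combination of indicators of cubes. Given bounded sequences $(f_i^j)_j$ in $L^{p_i}$, pass to a subsequence so that $f_i^j\to f_i$ weakly for each $i$. Put
$$u_j=T_b^k(f_1^j,\dots,f_m^j)-T_b^k(f_1,\dots,f_m).$$

On an open set where $b$ equals a constant $c$, we have $T_b^k(f_1,\dots,f_m)=T((c-b)^kf_1,f_2,\dots,f_m)$. So, for a.e. $x$, the value $u_j(x)$ is the integral of $\bigotimes f_i^j-\bigotimes f_i$ against
$$\big(b(x)-b(y_1)\big)^kK(x,y_1,\dots,y_m).$$
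This kernel is bounded in modulus by $C_x\prod(1+|y_i|)^{-n}$. By Hölder's inequality, the integral outside a large cube in $\mathbb R^{mn}$ is small uniformly in $j$. On that cube, $\bigotimes f_i^j\to\bigotimes f_i$ weakly in $L^{\min p_i}$, as one sees by testing on product functions. Thus $u_j\to0$ a.e.

For large $|x|$ and $y_1\in\operatorname{supp}b$, we have $|K|\lesssim|x|^{-n}\prod_{i\ge2}(|x|+|x-y_i|)^{-n}$. Hölder's inequality gives $|u_j(x)|\le C|x|^{-n(1/p_1'+1/p)}$. This function is in $L^q$ near infinity, because $1/r<1/p_1'$. The $u_j$ are also bounded in $L^p$. So dominated convergence and (7), applied on a large cube, give $\|u_j\|_q\to0$. ∎

*Proof of (b).* Let $N$ be the norm of $T_b^k$. For each cube $Q$, the class A argument of Lemma 3 gives $P$ and $\kappa$ with $|\kappa|\gtrsim|Q|^{-m}$ and $|K/\kappa-1|\le1/(2k+2)$ on $P\times Q^m$.

Put $F(x,y)=(b(x)-b(y))^k$ on $P\times Q$. Each $F(x,\cdot)$ lies in $V=\operatorname{span}\{1,b,\dots,b^k\}\subset L^1(Q)$. By Auerbach's lemma, $V$ has a basis of unit vectors whose coordinate functionals have norm one. By Hahn–Banach, these functionals are given by functions $\varphi_i$ with $|\varphi_i|\le1_Q$. There are at most $k+1$ of them, and
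$$\|F(x,\cdot)\|_{L^1(Q)}\le\sum_i|\langle F(x,\cdot),\varphi_i\rangle|.$$
Integrating over $P$, we find $f_Q$ among the $\varphi_i$, and $g_Q$ with $|g_Q|\le1_P$, such that
$$\iint F(x,y)f_Q(y)g_Q(x)\,dy\,dx\ge\frac{\|F\|_{L^1(P\times Q)}}{k+1}.$$
The error in replacing $K/\kappa$ by $1$ is at most half of this lower bound. Hence, by the analogue of (8) and Jensen's inequality,
$$|\langle T_b^k(f_Q,1_Q,\dots,1_Q),g_Q\rangle|\gtrsim\frac{\|F\|_{L^1(P\times Q)}}{|Q|}\ge\int_Q|b-\langle b\rangle_P|^k\gtrsim|Q|\operatorname{osc}(Q)^k.$$
Multiply $g_Q$ by a unimodular constant to make the pairing non-negative.

Now repeat the proof of Lemma 5 with independent variables $\zeta_i$, uniform on the unit circle. Attach $\zeta_i$ to each of the $m$ inputs belonging to $Q_i$, and $\zeta_i^{-m}$ to $g_{Q_i}$. Only the diagonal terms survive the expectation, so
$$\sum_it_i^{r-1}|Q_i|\operatorname{osc}(Q_i)^k\lesssim N\,\Big\|\sum_it_i^{r/q'}1_{Q_i}\Big\|_{q'}\prod_{l=1}^m\Big\|\sum_it_i^{r/p_l}1_{Q_i}\Big\|_{p_l}.$$

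In the notation of Section 3.3, put $S=\sum_{j\le J}\lambda_j^{kr}|E_j|$. Use (10), then Hölder's inequality, then the last estimate with $t=\lambda_j^k$ on $\mathcal Q_j$:
$$S\lesssim S^{1-1/k}\Big(\sum_{j\le J}\sum_{Q\in\mathcal Q_j}\lambda_j^{k(r-1)}|Q|\operatorname{osc}(Q)^k\Big)^{1/k}\lesssim N^{1/k}S^{1-1/(kr)}.$$
Thus $\|b-\langle b\rangle_{Q_0}\|_{L^{kr}(Q_0)}\lesssim N^{1/k}$ for every cube $Q_0$. Fatou's lemma finishes the proof as before. ∎
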